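\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{probl}{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Failure of total convexity of Busemann--Hausdorff densities]{On the sharp failure of total convexity of Busemann--Hausdorff densities, with a reverse Urysohn type inequality}
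\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_m$ be the least number such that every $m$ dimensional subspace of every finite dimensional normed space is the range of a linear projection which multiplies $m$ dimensional Hausdorff measure by at most $\lambda_m$. Vasilyev proved that $\lambda_2>1$, answering a question of Busemann and Straus. We prove that
$\lambda_m^{1/m}\sim 2\sqrt{\log m/(\pi e)}$ as $m\to\infty$, and that $\lambda_2\leq 32/\pi^3$. Lipschitz retractions do no better than linear projections. The upper bound rests on a second result: among symmetric convex bodies of given volume, the cube asymptotically maximizes the minimal mean norm.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $E$ is a real finite dimensional normed space with unit ball $B$, and an $m$ plane is an $m$ dimensional linear subspace. On $\R^m$ we write $|\cdot|$ for the Euclidean norm, $\vol$ for Lebesgue measure, $\gamma$ for the standard Gaussian measure and $\sigma$ for the uniform probability measure on $S^{m-1}$. The volume of the Euclidean unit ball is $\alpha(m)$, and $x\otimes y$ is the matrix $xy^t$. The letter $C$ denotes absolute constants.

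\begin{defin}[Busemann--Hausdorff density]
For linearly independent $v_1,\dots,v_m\in E$ put
$$
\phi_m(v_1\wedge\dots\wedge v_m)=\frac{\alpha(m)}{\vol\{t\in\R^m: t_1v_1+\dots+t_mv_m\in B\}},
$$
and put $\phi_m(0)=0$.
\end{defin}

On rectifiable sets, this density induces the Hausdorff measure $\cH^m$ of the norm of $E$. It is called \emph{extendibly convex} if it is the restriction of a norm on the exterior power $\Lambda_m(E)$. It is called \emph{totally convex} if every $m$ plane is the range of a linear projection that does not increase $\phi_m$. The second property implies the first; see~\cite{AT} for background. The following positive results are due to Busemann~\cite{Bus} in codimension one and to Burago and Ivanov~\cite{BI} in dimension two (see also~\cite{Ber}). The case $m=1$ is the Hahn--Banach theorem.

\begin{known}\label{thA}
The densities $\phi_1$ and $\phi_{\dim E-1}$ are totally convex, and $\phi_2$ is extendibly convex.
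\end{known}

The remaining cases form the tenth problem of Busemann and Petty~\cite{BP}.

\begin{probl}\label{pr}
Is $\phi_m$ extendibly convex for all $m$ and $E$?
\end{probl}

Busemann and Straus~\cite{BS} asked whether $\phi_m$ is always totally convex. This matters for the Plateau Problem, where volume contracting projections give lower semicontinuity of mass and compactly supported minimizers~\cite{DPV}. Vasilyev~\cite{Vas} found the answer.

\begin{known}\label{thB}
There is a two plane in $\ell_1^4$ onto which every linear projection increases $\phi_2$ on some two plane.
\end{known}

The proof in~\cite{Vas} shows that a contraction would have to be the orthogonal projection, and then rules out this one candidate. It leaves open by how much total convexity can fail. We measure the failure as follows.

\begin{defin}[Volume projection constants]
If $W\subset E$ is an $m$ plane and $P:E\to W$ is linear, let
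$$
J(P)=\sup\frac{\phi_m(Pv_1\wedge\dots\wedge Pv_m)}{\phi_m(v_1\wedge\dots\wedge v_m)},
$$
the supremum being over linearly independent $v_1,\dots,v_m\in E$. Let $\lambda(W,E)$ be the minimum of $J(P)$ over all linear projections onto $W$, and let $\lambda_m$ be the supremum of $\lambda(W,E)$ over all $E$ and all $m$ planes $W\subset E$.
\end{defin}

The minimum exists, since by Cramer's rule a bound on $J(P)$ bounds the entries of a projection $P$. Thus Theorem~\ref{thB} says that $\lambda_2>1$. In the other direction, comparison with the inscribed Riemannian volume, which is totally convex~\cite{Iv}, gives $\lambda_m\leq m^{m/2}$ by John's theorem.

Our first main result determines the growth of $\lambda_m^{1/m}$, including the leading constant.

\begin{theorem}\label{one}
As $m\to\infty$,
$$
\lambda_m^{1/m}=\bigl(1+o(1)\bigr)\,\frac{2}{\sqrt{\pi e}}\,\sqrt{\log m}.
$$
The lower bound is attained by almost Euclidean $m$ planes in the spaces $\ell_\infty^n$. Moreover, $\lambda_2\leq 32/\pi^3<1.033$.
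\end{theorem}

So the defect found in~\cite{Vas} never exceeds $3.3$ percent in dimension two, but it grows faster than any exponential in $m$.

\begin{rem}
The upper bound gives an approximate answer to Problem~\ref{pr}. If $\omega=\sum_i\omega_i$ is a relation between simple $m$ vectors, then projecting onto the span of $\omega$ gives $\phi_m(\omega)\leq\lambda_m\sum_i\phi_m(\omega_i)$. Hence some norm $\Phi$ on $\Lambda_m(E)$ satisfies $\Phi\leq\phi_m\leq\lambda_m\Phi$ on simple vectors. Likewise, a polyhedral $m$ chain lying in an $m$ plane, with coefficients in any normed Abelian group, has Hausdorff mass at most $\lambda_m$ times that of any polyhedral chain with the same boundary.
\end{rem}

Here is the outline of the proof. For the lower bound, we fix an arbitrary projection onto an almost Euclidean plane and construct, one coordinate at a time, a cube in the unit ball whose image is large. For the upper bound, we average norming functionals against a Gaussian measure. This reduces the question to an extremal problem for convex bodies, which we now state.

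For a symmetric convex body $K\subset\R^m$ put
$$
M(K)=\int_{S^{m-1}}\|\theta\|_K\,d\sigma(\theta),\qquad \vr(K)=\Bigl(\frac{\vol K}{\alpha(m)}\Bigr)^{1/m},
$$
$$
R(K)=\min_{T\in GL(m)}M(TK)\vr(TK),\qquad R_m=\sup_K R(K).
$$
Polar coordinates and Jensen's inequality give $R(K)\geq1$. By Santal\'o's inequality, a reverse Urysohn inequality for the polar body bounds $R(K)$ from above. The classical $\ell$ position of Lewis, Figiel--Tomczak-Jaegermann and Pisier gives $R_m\leq C\log m$; see~\cite{Pis}. The correct order $R_m\leq C\sqrt{\log m}$ follows from the recent work of Paouris and Pathak~\cite{PP}; see also Bizeul~\cite{Biz} and the work of Bizeul and Klartag discussed there. Theorem~\ref{one} requires the sharp constant, which is our second main result. Its proof does not use the estimates just quoted.

\begin{theorem}\label{two}
For all $m\geq2$,
$$
R_m\leq\Bigl(1+\frac{C}{(\log m)^{1/4}}\Bigr)\frac{2}{\sqrt{\pi e}}\sqrt{\log m}.
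$$
The right hand side is asymptotic to $R([-1,1]^m)$.
\end{theorem}

The question of nonlinear contractions is raised in~\cite{Vas}. Our last result answers it for Lipschitz maps, and extends Theorem~\ref{thB} to the whole range not covered by total convexity in Theorem~\ref{thA}.

\begin{theorem}\label{three}
\textup{(a)} Let $\Pi$ be a Lipschitz retraction of $E$ onto an $m$ plane $W$, and suppose that $\cH^m(\Pi(D))\leq\lambda\,\cH^m(D)$ for every flat $m$ dimensional disc $D\subset E$. Then $\lambda\geq\lambda(W,E)$.

\textup{(b)} Whenever $2\leq m\leq n-2$, some $n$ dimensional normed space contains an $m$ plane onto which no Lipschitz retraction is a contraction of $\cH^m$.
\end{theorem}

Several questions remain open. We do not find the exact value of $\lambda_m$ for any fixed $m\geq2$. We show that the square maximizes $R$, but we do not know whether the cube does so for each $m\geq3$. Finally, we do not solve Problem~\ref{pr}. The lower bound in Theorem~\ref{one} concerns a single projection and says nothing against extendible convexity. It shows that a single projection cannot prove extendible convexity even up to a factor $C^m$.

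Section~2 proves Theorem~\ref{one}, assuming Theorem~\ref{two}. Section~3 proves Theorem~\ref{two}. The Appendix contains the proof of Theorem~\ref{three}.

\section{Proof of Theorem~\ref{one}}

Identify the $m$ plane $W$ with $\R^m$, and let $K=B\cap W$. For an injective linear map $S:\R^m\to E$ put $K_S=S^{-1}(B)$. By the definition of $\phi_m$,
\begin{equation}\label{J}
J(P)=\sup_S\ |\det PS|\,\frac{\vol K_S}{\vol K}.
\end{equation}
The expression under the supremum does not change if $S$ is replaced by $ST$ with $T\in GL(m)$. We shall use the standard estimates
\begin{equation}\label{stirling}
\alpha(m)^{1/m}=\Bigl(1+O\bigl(\tfrac{\log m}{m}\bigr)\Bigr)\sqrt{\frac{2\pi e}{m}},\qquad
\int|x|\,d\gamma=\Bigl(1+O\bigl(\tfrac1m\bigr)\Bigr)\sqrt m .
\end{equation}

\subsection*{The upper bound}
Write $f=\|\cdot\|_K$ and $\ell(K)=\int f\,d\gamma=M(K)\int|x|\,d\gamma$. We say that $K$ is in \emph{minimal position} if $M(K)\vr(K)=R(K)$. This property is preserved by rotations, reflections and dilations. In minimal position we have the well known identity
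\begin{equation}\label{iso}
\int x\otimes\nabla f(x)\,d\gamma(x)=\frac{\ell(K)}{m}\,I .
\end{equation}
Indeed, differentiating $\int f(e^{tT}x)\,d\gamma$ at $t=0$ for traceless $T$ shows that the left side is scalar, and its trace is $\ell(K)$ since $x\cdot\nabla f=f$.

The construction below is the trace duality argument familiar from the theory of the $\ell$ position~\cite{Pis}.

\begin{prop}\label{upper}
We have $\lambda(W,E)\leq (R_m/R(K))^m$. In particular, $\lambda_m\leq R_m^m$.
\end{prop}

\begin{proof}
Choose the identification $W=\R^m$ so that $K$ is in minimal position. For almost every $x\in W$ let $\xi_x\in E^*$ be a norm one extension of $\nabla f(x)$. We can take it Borel in $x$, for instance by minimizing an auxiliary Euclidean norm over all such extensions. Put
$$
Pv=\frac{m}{\ell(K)}\int\xi_x(v)\,x\,d\gamma(x),\qquad v\in E.
$$
By~\eqref{iso}, $P$ is a projection onto $W$.

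In~\eqref{J} we may assume that $K_S$ is in minimal position. After composing $S$ with an orthogonal map, we may also assume that $PS$ is symmetric and positive semidefinite. Then
$$
(\det PS)^{1/m}\leq\frac{\tr PS}{m}=\frac1{\ell(K)}\int\xi_x(Sx)\,d\gamma(x)\leq\frac{\ell(K_S)}{\ell(K)}=\frac{M(K_S)}{M(K)}.
$$
Hence the expression in~\eqref{J} is at most $(R(K_S)/R(K))^m$.
\end{proof}

Together with Theorem~\ref{two}, this gives the asymptotic upper bound in Theorem~\ref{one}. The bound on $\lambda_2$ follows from the next lemma, which is a direct application of an argument of Ball~\cite{Ball}.

\begin{lemma}
We have $R_2^2=32/\pi^3$, and the square is extremal.
\end{lemma}

\begin{proof}
By continuity it suffices to consider a polygon $K$ in minimal position. Its norm has the form $f(x)=\sum_jc_j|u_j\cdot x|$ with $c_j>0$ and $|u_j|=1$. The left side of~\eqref{iso} equals $\sqrt{2/\pi}\sum_jc_ju_j\otimes u_j$, so after a dilation $\sum_jc_ju_j\otimes u_j=I$. Then $\sum_jc_j=2$ and $M(K)=4/\pi$.

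Under this condition the Brascamp--Lieb inequality~\cite{Ball} states that $\int\prod_jh(u_j\cdot x)^{c_j}dx\leq(\int h)^2$ for $h\geq0$. With $h(t)=e^{-|t|}$ it gives $2\vol K=\int e^{-f}\leq4$. Therefore $R(K)^2\leq(4/\pi)^2(2/\pi)$. Equality holds for the square, whose symmetric position is minimal (see the end of Section~3).
\end{proof}

\subsection*{The lower bound}
For a finite family $\mathbf x=(x_j)$ in $\R^m$ and $p\in\{1,2\}$, put
$$
\Theta_p(\mathbf x)=\max\Bigl\{\Bigl|\det\sum_jx_j\otimes g_j\Bigr|:\ g_j\in\R^m,\ \|g_j\|_p\leq1\Bigr\}.
$$
Let $c_m$ be the largest constant such that $\Theta_1(\mathbf x)\geq c_m\Theta_2(\mathbf x)$ for all such families. Clearly $c_m\geq m^{-m/2}>0$. We estimate $c_m$ by induction, and the following lemma supplies the inductive step.

\begin{lemma}\label{step}
Let $\mu$ be a finitely supported probability measure on $S^{m-1}$ with $\int\theta\otimes\theta\,d\mu=I/m$. If $m$ is large, there is a function $s:S^{m-1}\to[-1,1]$ with the following properties. The vector $a=\int s(\theta)\theta\,d\mu$ is nonzero. If $\theta'$ is the orthogonal projection of $\theta$ onto $a^\perp$, then the operator
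$$
N=m\int_{\{\theta'\neq0\}}(1-|s|)\,\frac{\theta'\otimes\theta'}{|\theta'|}\,d\mu
$$
on $a^\perp$ satisfies
\begin{equation}\label{gain}
m\,|a|\det N\geq(1-o(1))\sqrt{\frac{2\log m}{em}},
\end{equation}
where $o(1)$ does not depend on $\mu$.
\end{lemma}

\begin{proof}
Put $\eta=m^{-1/8}$. Whatever the choice of $s$, we have $m\int\theta'\otimes\theta'\,d\mu=I$ on $a^\perp$. We distinguish two cases.

\emph{Case 1: $\int(v\cdot\theta)^4d\mu>\eta^2/m$ for some unit vector $v$.} Let $\Omega=\{|v\cdot\theta|\geq\eta/2\}$. The complement of $\Omega$ contributes at most $\eta^2/(4m)$ to the integral, so $\mu(\Omega)\geq\eta^2/(2m)$. Take $s=\kappa\sgn(v\cdot\theta)\mathbf 1_\Omega$, with $\kappa\in(0,1]$ chosen so that $\int|s|\,d\mu=\eta^2/(2m)$. Then $|a|\geq v\cdot a\geq\eta^3/(4m)$.

Also $N\geq I-m\int|s|\,\theta'\otimes\theta'\,d\mu$. The subtracted operator is positive semidefinite with trace at most $1/2$, so $\det N\geq1/2$. Thus $m|a|\det N\geq m^{-3/8}/8$, which implies~\eqref{gain} for large $m$.

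\emph{Case 2: $\int(v\cdot\theta)^4d\mu\leq\eta^2/m$ for all unit vectors $v$.} Define $t_m$ by $\sigma\{|\theta_1|\geq t_m\}=1/m$. Writing $\theta$ as a normalized Gaussian vector shows that $t_m\sim\sqrt{2\log m/m}$. By averaging over $v\in S^{m-1}$, we find $v$ for which $\Omega=\{|v\cdot\theta|\geq t_m\}$ has $\mu(\Omega)\geq1/m$. Take $s=\kappa\sgn(v\cdot\theta)\mathbf 1_\Omega$, now with $\int|s|\,d\mu=1/m$. Then $m|a|\geq t_m$.

Put $z=a\cdot\theta/|a|$ and $w=\frac12z^2(1-|s|)-|s|$. Since $|\theta'|^{-1}\geq1+z^2/2$, we have
$$
N\geq I+Z,\qquad Z=m\int w\,\theta'\otimes\theta'\,d\mu .
$$
For every unit vector $u$, the Cauchy--Schwarz inequality gives
$$
m\int|s|(u\cdot\theta)^2d\mu\leq\eta,\qquad m\int z^2(u\cdot\theta)^2d\mu\leq\eta^2 .
$$
As $|w|\leq z^2/2+|s|$, it follows that $m\int|w|(u\cdot\theta)^2d\mu\leq2\eta$. So the operator norm of $Z$ is at most $2\eta$. Its trace norm is at most $m\int|w|\,d\mu\leq3/2$, and hence $\tr Z^2\leq3\eta$. Moreover,
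$$
\tr Z=m\int w\,d\mu-m\int wz^2\,d\mu\geq\Bigl(\frac12-\frac\eta2-1\Bigr)-2\eta\geq-\frac12-3\eta .
$$
Using $\log(1+x)\geq x-x^2$ for $|x|\leq1/2$, we obtain $\det N\geq e^{-1/2-6\eta}$. This proves~\eqref{gain}.
\end{proof}

\begin{prop}\label{lower}
We have $c_m^{1/m}\geq(1-o(1))\sqrt{2\log m/m}$.
\end{prop}

\begin{proof}
Let $\mathbf x$ be a family of nonzero vectors spanning $\R^m$; other families need not be considered. A linear map $T$ multiplies both $\Theta_1(\mathbf x)$ and $\Theta_2(\mathbf x)$ by $|\det T|$. Apply the map of determinant one that minimizes $\sum_j|Tx_j|$, and then rescale. As in~\eqref{iso}, we may thus assume that $x_j=\mu_j\theta_j$, where $\mu=\sum_j\mu_j\delta_{\theta_j}$ satisfies the hypotheses of Lemma~\ref{step}. If $|g_j|\leq1$, then $\sum_jx_j\otimes g_j$ has trace norm at most one. Hence $\Theta_2(\mathbf x)\leq m^{-m}$.

Let $s$, $a$ and $N$ be given by the lemma, and put $s_j=s(\theta_j)$. Consider the family $x_j'=(1-|s_j|)\mu_j\theta_j'$ in $a^\perp\cong\R^{m-1}$. If $g_j'\in\R^{m-1}$ and $\|g'_j\|_1\leq1$, then $g_j=(s_j,(1-|s_j|)g_j')$ satisfies $\|g_j\|_1\leq1$. The first column of $\sum_jx_j\otimes g_j$ is $a$, and the projections of the other columns onto $a^\perp$ are the columns of $\sum_jx_j'\otimes g_j'$. Therefore
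$$
\Theta_1(\mathbf x)\geq|a|\,\Theta_1(\mathbf x')\geq|a|\,c_{m-1}\Theta_2(\mathbf x')\geq|a|\,c_{m-1}\det(N/m).
$$
In the last step we tested $\Theta_2(\mathbf x')$ with the vectors $\theta_j'/|\theta_j'|$. The right side equals $c_{m-1}\,m|a|\det N\cdot m^{-m}$, so~\eqref{gain} gives
$$
c_m\geq(1-o(1))\sqrt{\frac{2\log m}{em}}\;c_{m-1}.
$$
Multiply these inequalities, and use $(m!)^{1/m}\sim m/e$ and $(\prod_{j=2}^m\log j)^{1/m}\sim\log m$.
\end{proof}

We can now finish the proof of Theorem~\ref{one}. Let $\xi_1,\dots,\xi_n$ be a $1/m$ net in $S^{m-1}$, and embed $W=\R^m$ into $E=\ell_\infty^n$ by $x\mapsto(\xi_j\cdot x)_j$. Then $K$ contains the Euclidean unit ball and lies in the ball of radius $(1-1/m)^{-1}$.

Let $P$ be any projection onto $W$, and let $x_j\in\R^m$ be the image of the $j$th basis vector of $\ell_\infty^n$. Since $P$ is the identity on $W$, we have $\sum_jx_j\otimes\xi_j=I$. Hence $\Theta_2(\mathbf x)\geq1$, and there are $g_j$ with $\|g_j\|_1\leq1$ and $|\det\sum_jx_j\otimes g_j|\geq c_m$.

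Define $S:\R^m\to\ell_\infty^n$ by $Sy=(g_j\cdot y)_j$. Then $PS=\sum_jx_j\otimes g_j$, so $S$ is injective, and $K_S\supset[-1,1]^m$. By~\eqref{J}, \eqref{stirling} and Proposition~\ref{lower},
$$
J(P)^{1/m}\geq c_m^{1/m}\,\frac{2(1-1/m)}{\alpha(m)^{1/m}}\geq(1-o(1))\frac{2}{\sqrt{\pi e}}\sqrt{\log m}.
$$
This bound is uniform in $P$, and Theorem~\ref{one} follows. \qed

\section{Proof of Theorem~\ref{two}}

We shall bound $\vol K$ by optimal transport, in terms of the geometric mean of a matrix field built from the Hessian of the norm. The main work is a sharp lower bound for this geometric mean, which we obtain from entropy inequalities along rotations of the Gaussian space.

The tools have well known sources. Testing a transport map against a positive matrix field with prescribed divergence is Gromov's proof of the isoperimetric inequality in the form used by Serre~\cite{Ser}. Lemmas~\ref{fisher} and~\ref{rotation} adapt the semigroup method and the Blachman--Stam argument~\cite{Bla} to matrix entropy, for which see~\cite{CT}. A related factor $\sqrt{\log}$ for scalar functions under the Ornstein--Uhlenbeck semigroup appears in the work of Eldan and Lee~\cite{EL}.

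\subsection*{Matrix entropy}
Write $\tau=\frac1m\tr$. For positive definite matrices $U,U_1$ and a symmetric matrix $V$, put
\begin{align*}
q(U,V)&=\int_0^\infty\tau\bigl(V(U+s)^{-1}V(U+s)^{-1}\bigr)\,ds,\\
D(U\,\|\,U_1)&=\tau(U\log U-U\log U_1).
\end{align*}
We use two classical theorems: $q$ is jointly convex in $(U,V)$ by Lieb~\cite{Lieb}, and $D$ is jointly convex in $(U,U_1)$ by Lindblad~\cite{Lin}. The form $q$ is quadratic in $V$, and
\begin{equation}\label{qshift}
q(U,V+cU)=q(U,V)+2c\,\tau(V)+c^2\tau(U).
\end{equation}
If $U$ depends smoothly on a parameter, then
\begin{equation}\label{qder}
\partial\,\tau(U\log U)=\tau\bigl((I+\log U)\,\partial U\bigr),\qquad\tau(\partial U\,\partial\log U)=q(U,\partial U).
\end{equation}

For $-1\leq\rho\leq1$ let
$$
T_\rho U(x)=\int U\bigl(\rho x+\sqrt{1-\rho^2}\,y\bigr)\,d\gamma(y),\qquad\cL=\Delta-x\cdot\nabla .
$$
Recall that $T_\rho T_r=T_{\rho r}$, $\partial_kT_\rho=\rho T_\rho\partial_k$ and $\rho\,\partial_\rho T_\rho=-\cL T_\rho$.

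Call a function $U$ from $\R^m$ to symmetric $m\times m$ matrices \emph{admissible} if it is even and smooth, it is bounded together with each of its derivatives, $U\geq\varepsilon I$ for some $\varepsilon>0$, and $\int U\,d\gamma=I$. The operators $T_\rho$ preserve this class, and on it $T_{-\rho}=T_\rho$. Put
$$
\Ent(U)=\int\tau(U\log U)\,d\gamma\geq0,\qquad\cI(U)=\sum_{k=1}^m\int q(U,\partial_kU)\,d\gamma .
$$
For a positive definite matrix function $A$, define the geometric mean
$$
\cG(A)=\exp\int\tau(\log A)\,d\gamma .
$$
The inequality of arithmetic and geometric means and Jensen's inequality give
\begin{equation}\label{amgm}
\int\tau(AA_1)\,d\gamma\geq\cG(A)\,\cG(A_1).
\end{equation}
The functional $\cG$ is monotone and homogeneous of degree one. It is also superadditive: if $A=\int A_r\,dw(r)$ with a positive measure $w$, then $\cG(A)\geq\int\cG(A_r)\,dw(r)$. To see this, apply~\eqref{amgm} to $A_r$ and $A^{-1}$, and integrate.

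\begin{lemma}\label{fisher}
If $U$ is admissible and $0<r<1$, then
$$
\cI(T_rU)\leq\frac{2r^2}{1-r^2}\Ent(U).
$$
\end{lemma}

\begin{proof}
Write $U_s=T_sU$. Integration by parts and~\eqref{qder} give $\frac{d}{ds}\Ent(U_s)=\cI(U_s)/s$. For $r\leq s$ we have $U_r=T_{r/s}U_s$ and $\partial_kU_r=\frac rsT_{r/s}\partial_kU_s$. The convexity of $q$ therefore gives $\cI(U_r)\leq(r/s)^2\cI(U_s)$. Hence
$$
\Ent(U)\geq\int_r^1\cI(U_s)\frac{ds}{s}\geq\cI(U_r)\int_r^1\frac{s\,ds}{r^2}=\frac{1-r^2}{2r^2}\,\cI(U_r).\qedhere
$$
\end{proof}

The sharp constant comes from the next lemma. It concerns the average
$$
\cA U=\frac1\pi\int_{-\pi/2}^{\pi/2}T_{\sin\beta}U\,d\beta .
$$

\begin{lemma}\label{rotation}
If $U$ is admissible and $0<t\leq1$, then
$$
\cG(\cA U)\geq e^{-Ct}\sqrt{\frac{2e}{\pi\,(\cI(U)+1/t)}} .
$$
\end{lemma}

\begin{proof}
We work on $\R^m\times\R^m$ and write $\EE$ for integration against $\gamma\otimes\gamma$. For a function $F$ on this space put
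$$
F^\beta(x,y)=F(x\cos\beta-y\sin\beta,\ x\sin\beta+y\cos\beta),\qquad F'=\partial_\beta F^\beta\big|_{\beta=0}.
$$
Then $\EE F^\beta=\EE F$ and $\EE F'=0$. All functions below are smooth with derivatives of polynomial growth.

Let $V(x,y)=U(y)$ and $\cI=\cI(U)$. Since $U$ is even, $V^\beta$ has period $\pi$ in $\beta$. Since $V'=\sum_kx_k\partial_kU(y)$, we have $\EE\,q(V,V')=\cI$. Let $p_s$ be the centered Gaussian density of variance $s$ on $\R$, and put
$$
V_s=\int_\R p_s(\beta)V^\beta\,d\beta,\qquad\overline V=\frac1\pi\int_{-\pi/2}^{\pi/2}V^\beta\,d\beta .
$$

\emph{Step 1: from $V$ to $V_t$.} Integrating by parts in $\beta$, we find that for every real $c$,
$$
V_s'=\int_\R p_s(\beta)\Bigl(c\,(V')^\beta+(1-c)\frac\beta s\,V^\beta\Bigr)d\beta .
$$
The convexity of $q$, invariance under rotations and~\eqref{qshift} give
$$
\EE\,q(V_s,V_s')\leq\int_\R p_s(\beta)\,\EE\,q\Bigl(V,cV'+(1-c)\frac\beta sV\Bigr)d\beta=c^2\cI+\frac{(1-c)^2}{s}.
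$$
For $c=1/(1+s\cI)$ the right side equals $\cI/(1+s\cI)$. Now $\partial_sV_s=\frac12V_s''$, so by~\eqref{qder},
$$
\frac d{ds}\,\EE\,\tau(V_s\log V_s)=-\frac12\,\EE\,q(V_s,V_s').
$$
Integration over $0<s<t$ yields
\begin{equation}\label{s1}
\EE\,\tau(V\log V)-\EE\,\tau(V_t\log V_t)\leq\frac12\log(1+t\cI).
\end{equation}

\emph{Step 2: from $V_t$ to $\overline V$.} Let $\widetilde p(\beta)=\pi\sum_{k\in\mathbb Z}p_t(\beta+k\pi)$. By periodicity, $V_t=\frac1\pi\int_{-\pi/2}^{\pi/2}\widetilde p(\beta)V^\beta d\beta$. The convexity of $D$ gives
$$
\EE\,D(V_t\,\|\,\overline V)\leq\frac1\pi\int_{-\pi/2}^{\pi/2}\EE\,D(\widetilde p\,V^\beta\,\|\,V^\beta)\,d\beta=\frac1\pi\int_{-\pi/2}^{\pi/2}\widetilde p\log\widetilde p\;d\beta .
$$
To estimate the last integral, write a variable $X$ with density $p_t$ as $X=X_0+k\pi$, where $|X_0|\leq\pi/2$ and $k\in\mathbb Z$. The integral equals $\log\pi-h(X_0)$, where $h$ is differential entropy. We have $\frac12\log(2\pi et)=h(X)\leq h(X_0)+H(k)$, where $H$ is Shannon entropy. Since $\mathbb P(|k|\geq j)\leq2e^{-j^2/t}$ for $j\geq1$, we have $H(k)\leq Ct$. Hence
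\begin{equation}\label{s2}
\EE\,D(V_t\,\|\,\overline V)\leq\log\pi-\frac12\log(2\pi et)+Ct .
\end{equation}

\emph{Step 3: conclusion.} The function $\overline V$ is invariant under rotations, so $\EE\,\tau(V\log\overline V)=\EE\,\tau(V_t\log\overline V)$. Adding~\eqref{s1} and~\eqref{s2}, we get
$$
\EE\,D(V\,\|\,\overline V)\leq\frac12\log\frac{\pi(\cI+1/t)}{2e}+Ct .
$$
Finally, for each $x$ we have $\int V(x,y)\,d\gamma(y)=I$ and $\int\overline V(x,y)\,d\gamma(y)=\cA U(x)$. Using the convexity of $D$ once more,
$$
-\tau(\log\cA U(x))=D(I\,\|\,\cA U(x))\leq\int D(V\,\|\,\overline V)\,d\gamma(y).
$$
Integrating in $x$ proves the lemma.
\end{proof}

\begin{prop}\label{gm}
If $U$ is admissible, $\Ent(U)\leq H$ and $H\geq2$, then
$$
\cG\Bigl(\int_0^1T_\rho U\,d\rho\Bigr)\geq\bigl(1-CH^{-1/4}\bigr)\,\frac12\sqrt{\frac{\pi e}{H}} .
$$
\end{prop}

\begin{proof}
Put $t=H^{-1/4}$ and $b=\sqrt t$. We have
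$$
\cA(T_rU)=\frac2\pi\int_0^r\frac{T_\rho U\,d\rho}{\sqrt{r^2-\rho^2}},\qquad\int_\rho^b\frac{r\,dr}{\sqrt{(b^2-r^2)(r^2-\rho^2)}}=\frac\pi2 .
$$
By Fubini's theorem,
$$
\int_0^1T_\rho U\,d\rho\geq\int_0^bT_\rho U\,d\rho=\int_0^b\cA(T_rU)\,\frac{r\,dr}{\sqrt{b^2-r^2}} .
$$
For $0<r\leq b$, Lemma~\ref{fisher} and the identity $Hb^2t^2=1/t$ give
$$
\cI(T_rU)+\frac1t\leq\frac{2H}{1-t}\,(r^2+b^2t^2).
$$
Apply the superadditivity of $\cG$ and Lemma~\ref{rotation}, and substitute $r=b\sin\beta$. This gives
$$
\cG\Bigl(\int_0^1T_\rho U\,d\rho\Bigr)\geq e^{-Ct}\sqrt{\frac{e(1-t)}{\pi H}}\int_0^{\pi/2}\frac{\sin\beta\,d\beta}{\sqrt{\sin^2\beta+t^2}} .
$$
The last integral equals $\pi/2-\arctan t\geq\pi/2-t$.
\end{proof}

\subsection*{The volume estimate}
John's theorem gives $R_m\leq\sqrt m$, so we may assume that $m$ is large. Let $K$ be in minimal position, dilated so that $\ell(K)=m$, and let $f=\|\cdot\|_K$. Put
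$$
s=1-\frac1{\log m},\qquad F=s^{-2}T_sf,\qquad U=\nabla^2F .
$$
The function $F$ is smooth, even and convex, and its derivatives of positive order are bounded. Since $\nabla F=s^{-1}T_s\nabla f$, we have
\begin{equation}\label{polar}
y\cdot\nabla F(x)\leq1/s\qquad\text{for all }y\in K,\ x\in\R^m.
\end{equation}
Gaussian integration by parts, the symmetry of $T_s$ and~\eqref{iso} give
$$
\int U\,d\gamma=\int x\otimes\nabla F\,d\gamma=\int x\otimes\nabla f\,d\gamma=I .
$$
Thus $U_\varepsilon=(1-\varepsilon)U+\varepsilon I$ is admissible for $0<\varepsilon<1$.

We first bound its entropy. The identity $x\cdot\nabla f=f$ means that $\Delta f=(\cL+1)f$ in the sense of distributions. Hence $\Delta F=(\cL+1)T_sf$. On Hermite polynomials of degree $k$, the operator $(\cL+1)T_s$ acts as multiplication by $(1-k)s^k$, whose absolute value is at most $1/(1-s)=\log m$. By the Gaussian Khintchine--Kahane inequality~\cite{Pis}, $\|f\|_{L^2(\gamma)}\leq C\ell(K)=Cm$. So $u=\tau(U_\varepsilon)$ satisfies $\int u\,d\gamma=1$ and $\|u\|_{L^2(\gamma)}\leq C\log m$. Every eigenvalue of $U_\varepsilon$ is at most $mu$, and therefore, by Jensen's inequality,
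$$
\Ent(U_\varepsilon)\leq\int u\log(mu)\,d\gamma\leq\log m+\log\int u^2d\gamma\leq\log m+2\log(C\log m).
$$
Put $A=\int_0^1T_\rho U\,d\rho$. Apply Proposition~\ref{gm} to $U_\varepsilon$ and let $\varepsilon\to0$. By monotone convergence,
\begin{equation}\label{GA}
\cG(A)\geq\Bigl(1-\frac{C}{(\log m)^{1/4}}\Bigr)\frac12\sqrt{\frac{\pi e}{\log m}} .
\end{equation}

Next we compute the Gaussian divergence of $A$. Since $\nabla F$ is odd, $T_0\nabla F=0$, and so
\begin{equation}\label{div}
\sum_j(\partial_j-x_j)A_{ij}=\int_0^1\cL T_\rho\partial_iF\,\frac{d\rho}{\rho}=-\partial_iF .
\end{equation}

By the theorems of Brenier~\cite{Bre} and McCann~\cite{McC}, there is a convex function $\psi$ such that $\nabla\psi$ pushes $\gamma$ forward to the uniform probability measure on $K$. The absolutely continuous part $\Psi$ of its distributional Hessian satisfies
$$
\det\Psi(x)=(2\pi)^{-m/2}e^{-|x|^2/2}\vol K
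$$
almost everywhere. In particular, $\cG(\Psi)=(\vol K)^{1/m}/\sqrt{2\pi e}$.

The singular part of the Hessian and the matrix $A$ are both positive semidefinite. We integrate by parts using~\eqref{div}; cutting off at infinity causes no error in the limit, because $A$ and $\nabla\psi$ are bounded. With~\eqref{amgm} and~\eqref{polar}, we obtain
$$
m\,\cG(A)\,\cG(\Psi)\leq\int\tr(A\Psi)\,d\gamma\leq\int\nabla\psi\cdot\nabla F\,d\gamma\leq\frac1s .
$$
Since $M(K)=m/\int|x|\,d\gamma$, it follows from~\eqref{stirling} that
$$
R(K)=M(K)\vr(K)\leq\frac{\sqrt{2\pi e}}{s\,\cG(A)\,\alpha(m)^{1/m}\int|x|\,d\gamma}=\frac{1+O(1/\log m)}{\cG(A)} .
$$
Together with~\eqref{GA}, this is the required bound on $R_m$.

It remains to consider the cube $K=[-1,1]^m$. It satisfies~\eqref{iso} by symmetry. Any body satisfying~\eqref{iso} is in minimal position. Indeed, by the rotation invariance of $\gamma$ it suffices to test positive definite $T$ with $\det T=1$, and for these
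$$
\int f(Tx)\,d\gamma\geq\int\nabla f(x)\cdot Tx\,d\gamma=\ell(K)\,\frac{\tr T}{m}\geq\ell(K).
$$
For the cube $\ell(K)\sim\sqrt{2\log m}$, so~\eqref{stirling} gives $R(K)\sim2\sqrt{\log m/(\pi e)}$. Theorem~\ref{two} is proved. \qed

\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{three}]
(a) Suppose that $\Pi$ is differentiable at $z$, with derivative $Q:E\to W$. Let $D$ be a disc centered at the origin in an $m$ plane on which $Q$ is injective. As $r\to0$, the maps $v\mapsto r^{-1}(\Pi(z+rv)-\Pi(z))$ converge to $Q$ uniformly on $D$. By a degree argument, their images contain $(1-o(1))Q(D)$. The hypothesis therefore gives $\cH^m(Q(D))\leq\lambda\cH^m(D)$. Thus $J(Q)\leq\lambda$.

By the theorems of Rademacher and Fubini, there is $y\in E$ such that $\Pi$ is differentiable at almost every point of $y+W$. The Lipschitz map $u(w)=\Pi(y+w)$ from $W=\R^m$ to itself stays within a bounded distance $d$ of the identity, because $\Pi(w)=w$. Hence the image of the Euclidean ball of radius $r>d$ contains the open ball of radius $r-d$. Let $r\to\infty$ in the area formula. For every $\varepsilon\in(0,1)$, we find a point of $y+W$ at which the derivative $Q$ of $\Pi$ exists and $|\det(Q|_W)|\geq1-\varepsilon$. Then $P=(Q|_W)^{-1}Q$ is a linear projection onto $W$ with $J(P)\leq\lambda/(1-\varepsilon)$.

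(b) Let $W_0\subset\ell_1^4$ be the plane of Theorem~\ref{thB}. Give
$$
E=\ell_1^4\times\ell_\infty^{m-2}\times\ell_\infty^{n-m-2}
$$
the maximum of the three norms, and put $W=W_0\times\R^{m-2}\times\{0\}$. If $P$ is a projection onto $W$, then the $W_0$ component $P_0$ of its restriction to $\ell_1^4$ is a projection onto $W_0$.

For an injective $S_0:\R^2\to\ell_1^4$, put $S(x,y)=(S_0x,y,0)$. The matrix $PS$ is block triangular, with $\det PS=\det P_0S_0$. The bodies $K_S$ and $K$ are the products of $K_{S_0}$ and of the unit ball of $W_0$, respectively, with $[-1,1]^{m-2}$. By~\eqref{J}, $J(P)\geq J(P_0)$. Hence $\lambda(W,E)\geq\lambda(W_0,\ell_1^4)>1$, and part (a) completes the proof.
\end{proof}

\end{document}
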